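\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\H}{{\sf H}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\Ch}{{\sf Ch}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\F}{{\rm F}}
\newcommand{\pro}{\mathscr P}
\newcommand{\cB}{\mathscr B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}

\title{The heat kernel and the heat flow of measures\\ in $\CD^*(K,N)$ metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

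\begin{abstract}
On a general space satisfying the curvature-dimension condition the heat flow is nonlinear, degenerate, and not contractive in the quadratic Wasserstein distance. We prove that on every $\CD^*(K,N)$-space, and more generally on every geodesic space with local doubling and Poincar\'e inequalities, it is nevertheless uniformly continuous from the weak topology to total variation. As a consequence the heat flow has a unique extension to measures, the entropy has exactly one gradient flow from every initial measure with finite second moment, and there is a unique heat kernel. This kernel satisfies two-sided Gaussian bounds of Li-Yau type. No linearity, strict convexity, smoothness or non-branching is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

On a complete Riemannian manifold with nonnegative Ricci curvature, a unit of heat placed at a point $x$ spreads in exactly one way, and Li and Yau \cite{LY} showed that its distribution at time $t$ obeys
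\begin{equation}\label{eq:gauss}
\frac{C^{-1}}{\mm(B_{\sqrt t}(x))}\,e^{-C\sfd^2(x,y)/t}\ \le\ p(t,x,y)\ \le\ \frac{C}{\mm(B_{\sqrt t}(x))}\,e^{-\sfd^2(x,y)/(Ct)} .
\end{equation}
The aim of this paper is to establish both facts, and above all the uniqueness, for non smooth spaces on which the heat equation is not linear.

Lower Ricci bounds for a metric measure space $(X,\sfd,\mm)$ are expressed by the $\CD(K,N)$ condition of Lott-Villani \cite{LV} and Sturm \cite{St}, or by its reduced form $\CD^*(K,N)$, due to Bacher-Sturm \cite{BS}. The heat flow $\H_t$ is the gradient flow in $L^2(X,\mm)$ of the Cheeger energy $\Ch(f)=\frac12\int_X|Df|_w^2\,\d\mm$. When $\H_t$ is linear one speaks of $\RCD$-spaces. There Ambrosio, Gigli and Savar\'e \cite{AGS2} proved that
\begin{equation}\label{eq:contr}
W_2\big((\H_tf)\mm,(\H_tg)\mm\big)\le e^{-Kt}\,W_2(f\mm,g\mm).
\end{equation}
This extends the flow to measures and defines the heat kernel $\H_t\delta_x$. Li-Yau and Harnack inequalities for this kernel were obtained by Garofalo and Mondino \cite{GM}, and Gaussian bounds by Jiang, Li and Zhang \cite{JLZ}.

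Without linearity this construction is not available: Ohta and Sturm \cite{OS2} showed that \eqref{eq:contr} fails, for every $K$, on non Euclidean Minkowski spaces. Gigli \cite{G} and Ambrosio, Gigli and Savar\'e \cite{AGS1} proved that the gradient flow of the entropy is unique, is stable, and agrees with $\H_t$, but only for initial data of \emph{finite entropy}. To our knowledge it has remained open whether the flow depends continuously on the initial measure, and even whether two approximations of one Dirac mass lead to the same solution.

For uniformly elliptic Finsler structures the difference of two solutions satisfies a linear uniformly parabolic equation; see \cite{OS1} for the heat flow in that setting, and \cite{AIS} for existence with measure data in normed spaces. In general no ellipticity is left. For example, on $(\R^2,\ell^1)$ the function
\begin{equation}\label{eq:example}
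u(t,x_1,x_2)=e^{t+x_1}w(x_2)
\end{equation}
is a local solution for \emph{every} positive $w$ with $|w'|\le w$, so the strong comparison principle is false. The elliptic version of our question has a negative answer: on doubling spaces with a Poincar\'e inequality Green functions need not be unique \cite{BBEZ}. Nor is there a local model to reduce to, since even the rectifiability of $\CD(K,N)$-spaces is open (see \cite{MR}).

We show that the parabolic question has a positive answer. Our \emph{standing assumption} is that $(X,\sfd)$ is complete and geodesic, that balls have finite positive measure, and that for some $R\in(0,\infty]$ and $C_0\ge1$
\begin{equation}\label{eq:PI}
\mm(2B)\le C_0\,\mm(B),\qquad
\frac1{\mm(B)}\int_B|f-f_B|\,\d\mm\le C_0\,r\Big(\frac1{\mm(2B)}\int_{2B}|Df|_w^2\,\d\mm\Big)^{1/2}
\end{equation}
for all balls $B$ of radius $r\le R$ and all Sobolev functions $f$. Every $\CD(K,N)$ or $\CD^*(K,N)$-space with $N<\infty$ satisfies it, with $R=\infty$ when $K\ge0$. The letters $C,c,\alpha,\gamma$ denote positive constants that depend only on $C_0$. We write $\pro(X)$ for the set of Borel probability measures and $W_1$ for the (possibly infinite) Kantorovich distance on it. A density $f$ is identified with the measure $f\mm$.

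The first result is the substitute for \eqref{eq:contr}.

\begin{theorem}[Continuity in the initial datum]\label{thm:main}
For all bounded probability densities $f,g$ and all $0<t\le R^2$,
\begin{equation}\label{eq:main}
\|\H_tf-\H_tg\|_{L^1}\le C\,\Big[\log\Big(2+\frac{\sqrt t}{W_1(f,g)}\Big)\Big]^{-\gamma}.
\end{equation}
\end{theorem}

By contraction $\H_t$ extends to $L^1(X,\mm)$. We call \emph{solution of unit mass} a family $(u_t)_{t>0}$ of probability densities such that $u_t=\H_{t-s}u_s$ for all $0<s<t$. The second result classifies these solutions.

\begin{theorem}[Heat flow of measures]\label{thm:meas}
For every $t>0$ the map $\H_t$ has a unique continuous extension from $\pro(X)$, with the weak topology, to $L^1(X,\mm)$, and \eqref{eq:main} holds for this extension. For every $\mu\in\pro(X)$ the family $(\H_t\mu)_{t>0}$ is the only solution of unit mass that converges weakly to $\mu$ as $t\downarrow0$. Every solution of unit mass is of this form.
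\end{theorem}

The third result removes the assumption of finite entropy from the theory of \cite{G,AGS1}. By a \emph{gradient flow of the entropy starting from $\mu$} we mean a curve $(\mu_t)_{t>0}$ in $\pro_2(X)$, of finite entropy, which converges weakly to $\mu$ as $t\downarrow0$ and is a $W_2$-gradient flow of $\Ent$, in the sense of \cite{G,AGS1}, on every interval $[s,\infty)$ with $s>0$.

\begin{theorem}[Gradient flow of the entropy]\label{thm:ent}
Let $K\in\R$ and $1<N<\infty$.
\begin{itemize}
\item[i)] Let $(X,\sfd,\mm)$ be a $\CD^*(K,N)$-space with $\mm(X)=1$, or any $\CD(K,\infty)$-space satisfying the standing assumption. For every $\mu\in\pro_2(X)$ there is exactly one gradient flow of the entropy starting from $\mu$, namely $\H_t\mu$.
\item[ii)] Let $(X_j,\sfd_j,\mm_j)$ be compact $\CD^*(K,N)$-spaces of unit mass, converging to $(X,\sfd,\mm)$ in the measured Gromov-Hausdorff sense inside a common compact metric space. If $\mu_j\in\pro(X_j)$ converge weakly to $\mu\in\pro(X)$, then $(\H_t\mu_j)\mm_j\to(\H_t\mu)\mm$ weakly for every $t>0$.
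\end{itemize}
\end{theorem}

By Theorem \ref{thm:meas} there is exactly one solution of unit mass issuing from $\delta_x$. We call it the \emph{heat kernel} and write $p(t,x,\cdot):=\H_t\delta_x$. As the flow is nonlinear, we do not claim that $p$ is symmetric or that it represents the other solutions.

\begin{corollary}[Li-Yau and Harnack type estimates of the heat kernel]\label{cor:kernel}
The heat kernel is positive and jointly continuous, and it has the following properties.
\begin{itemize}
\item[i)] (Gaussian bounds) Estimate \eqref{eq:gauss} holds for all $x,y\in X$ and $0<t\le R^2$.
\item[ii)] (Harnack) For $0<s<t\le R^2$ and $x,y,z\in X$,
$$p(s,x,y)\le C\,(t/s)^{C}e^{C\sfd^2(y,z)/(t-s)}\,p(t,x,z).$$
\item[iii)] (Large times) If $R=\infty$, for instance on a $\CD(0,N)$-space, then for all $x\in X$ and $\mu\in\pro(X)$
$$\lim_{t\to\infty}\|\H_t\mu-p(t,x,\cdot)\|_{L^1}=0 .$$
\end{itemize}
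\end{corollary}

For the linear heat equation on manifolds, iii) is a theorem of Grigor'yan, Papageorgiou and Zhang \cite{GPZ}. Our method is limited to nonnegative data, and we do not know whether the logarithm in \eqref{eq:main} can be replaced by a power, as it can in the linear case.

Let us describe the proof of Theorem \ref{thm:main}. A bounded divergence between two solutions $u,v$ decreases in time, so it is almost constant over some long range of time scales. By \eqref{eq:example}, a small dissipation does not make $u/v$ almost constant in space. We prove that it makes $u/v$ almost constant \emph{in time}. The ratio at an early time therefore varies in space as slowly as it does at a much later time, and on that spatial scale the two initial data cannot be distinguished.

Three ingredients have older relatives. The monotonicity of the divergence rests on the same convexity as Gigli's uniqueness proof \cite{G}. Comparing solutions that run at slightly different speeds is in the spirit of B\'enilan and Crandall \cite{BC}. Finally, in the theory of Brezis \cite{B} two trajectories of a convex gradient flow in a Hilbert space that stay at constant distance have the same velocity; Lemma \ref{lem:frozen} is a quantitative, multiplicative analogue of this fact.

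\section{Preliminaries}

\subsection{Calculus and heat flow in metric measure spaces}

Since $X$ is geodesic, \eqref{eq:PI} and a chaining argument give
\begin{equation}\label{eq:vol}
\mm(B_{ar}(x))\le e^{Ca}\,\mm(B_r(y))\qquad\text{if } r\le10R,\quad a\ge1,\quad \sfd(x,y)\le ar .
\end{equation}
In particular $X$ is proper. For $r\le 10R$ it is covered by balls of radius $r$ whose doubles have overlap at most $C$; we call this an \emph{$r$-cover}.

By Cheeger's theorem \cite{Ch} there are a measurable bundle $T^*X$ of finite dimensional normed spaces and a linear differential $\d$ on $W^{1,2}_{\rm loc}(X)$, obeying the Leibniz and chain rules, with $|\d f|=|Df|_w$. We write $TX$ for the dual bundle and $|\cdot|$ for both norms. No regularity of these norms will be used.

We need the following facts from \cite[Section 4]{AGS1}. For $f\in L^2$ the curve $u_t=\H_tf$ is continuous in $L^2$ on $[0,\infty)$. On $(0,\infty)$ it is locally Lipschitz in $L^2$ and locally bounded in $W^{1,2}$, and $-\dot u_t\in\partial\Ch(u_t)$ for a.e. $t$. The flow is homogeneous, preserves order and upper bounds, and contracts the $L^1$ distance. By \eqref{eq:vol} it also preserves mass. Hence it preserves the set $\cB$ of bounded probability densities, and extends to a strongly continuous semigroup of contractions of $L^1$.

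The equation can be written in divergence form: there is a measurable vector field $J_t(x)\in T_xX$ such that, for a.e. $t$,
\begin{equation}\label{eq:flux}
\d u_t(J_t)=|\d u_t|^2=|J_t|^2,\qquad
\int_X\varphi\,\dot u_t\,\d\mm=-\int_X\d\varphi(J_t)\,\d\mm\quad\forall\varphi\in W^{1,2}(X).
\end{equation}
Indeed, on a compact interval $I\subset(0,\infty)$ the inclusion $-\dot u\in\partial\Ch(u)$ gives
$$-\int_I\!\int_X\varphi\,\dot u\le Q(\d\varphi)\quad\forall\varphi\in L^2(I;W^{1,2}),\qquad
Q(\omega):=\lim_{\varepsilon\downarrow0}\int_I\!\int_X\frac{|\d u+\varepsilon\omega|^2-|\d u|^2}{2\varepsilon}.$$
The functional $Q$ is sublinear and continuous on square integrable sections of $T^*X$. The Hahn-Banach theorem yields a square integrable $J$ with $\iint\d\varphi(J)=-\iint\varphi\dot u$ and $\iint\omega(J)\le Q(\omega)$ for all $\omega$. Localizing $\omega$ we find $|J|\le|\d u|$ and $\d u(J)=|\d u|^2$. Since $W^{1,2}$ is separable, \eqref{eq:flux} follows.

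\subsection{Lower Ricci curvature bounds}\label{ss:ricci}

We refer to \cite{St,BS} for the definitions, and always take $\mm$ of full support. Curvature enters only through the following known results.

The condition $\CD(K,N)$ implies $\CD^*(K,N)$. The latter is stable under measured Gromov-Hausdorff convergence and, when $\mm(X)=1$, implies $\CD(K,\infty)$ \cite{BS}. A $\CD^*(K,N)$-space is geodesic and satisfies \eqref{eq:PI} with $R=1$ and $C_0=C_0(K,N)$, or with $R=\infty$ if $K\ge0$. This is the Bishop-Gromov inequality \cite{St,BS} together with Rajala's Poincar\'e inequality \cite{R1,R2}.

On a $\CD(K,\infty)$-space every $f\mm\in\pro_2(X)$ with $\Ent(f\mm)=\int f\log f\,\d\mm<\infty$ is the starting point of exactly one gradient flow of $\Ent$, and for $f\in L^2$ this flow is $\H_tf$ \cite[Theorem 9.3]{AGS1}. These gradient flows converge whenever the initial data converge in $W_2$ and in entropy, also when the spaces converge \cite{G,GMS}. By truncating $f$, the gradient flow is therefore $\H_tf$ for every datum of finite entropy. Finally, along a convergent sequence of spaces every limit measure in $\pro_2$ of finite entropy can be approximated in $W_2$ and in entropy \cite{GMS}.

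\subsection{Regularity of the heat flow}

Solutions of \eqref{eq:flux} satisfy the same Caccioppoli inequalities as solutions of the linear heat equation: they are parabolic minimizers. Under \eqref{eq:PI} they therefore satisfy the scale invariant parabolic Harnack inequality and H\"older estimate \cite{KMMP,MM}. The proofs are local and apply to cylinders of radius at most $cR$.

We use these results in the following form, obtained by the usual chaining along geodesics. If $f\in\cB$, then $u_t=\H_tf$ is positive and continuous on $(0,\infty)\times X$, and
\begin{align}
u_s(x)&\le C\,(t/s)^C\,e^{C\sfd^2(x,y)/(t-s)}\,u_t(y), &&0<s<t\le100R^2,\label{eq:harnack}\\
|u_t(x)-u_t(y)|&\le C\big(\sfd(x,y)/\sqrt t\,\big)^{\alpha}\,u_{2t}(x), &&\sfd(x,y)\le\sqrt t\le 5R,\label{eq:holder}
\end{align}
with $\alpha\in(0,1]$. Averaging \eqref{eq:harnack} over a ball gives
\begin{equation}\label{eq:sup}
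u_t(x)\le C/\mm(B_{\sqrt t}(x)),\qquad 0<t\le 10R^2 .
\end{equation}
The same estimates hold at larger times, with constants that depend on time. In particular the flows with data in $\cB$ are locally bounded and locally equicontinuous on $(0,\infty)\times X$.

We denote by $\F(u)=\int_X|\d u|^2/u\,\d\mm$ the Fisher information.

\begin{proposition}\label{prop:basic}
Let $f\in\cB$, $u_t=\H_tf$ and $0<t\le10R^2$. Then
\begin{gather}
\int_t^{2t}\F(u_s)\,\d s\le C,\qquad W_1(u_t,f)\le C\sqrt t,\label{eq:fisher}\\
u_t(x)\ge\frac{c}{\mm(B_{\sqrt t}(x))}\int_{B_{2\sqrt t}(x)}f\,\d\mm\qquad\forall x\in X,\label{eq:lower}\\
\int_X\frac{u_{2t}}{u_t}\,u_\tau\,\d\mm\le C\qquad\forall\tau\in(0,t/2].\label{eq:ratio}
\end{gather}
\end{proposition}

\begin{proof}
Let $B$ be a ball of a $\sqrt t$-cover and let $S$ be the supremum of $u$ on $[t,2t]\times2B$. Let $0\le\eta\le1$ be $t^{-1/2}$-Lipschitz, equal to $1$ on $B$ and to $0$ outside $2B$. By \eqref{eq:flux} and Young's inequality,
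$$\frac{\d}{\d s}\int_X\eta^2\Big(u_s\log\frac{u_s}S-u_s\Big)\d\mm
\le-\frac12\int_X\eta^2\frac{|\d u_s|^2}{u_s}\,\d\mm+2\int_X|\d\eta|^2u_s\log^2\frac{u_s}S\,\d\mm .$$
For $0<a\le S$, both $|a\log(a/S)-a|$ and $a\log^2(a/S)$ are at most $S$. Hence, by \eqref{eq:harnack},
$$\int_t^{2t}\!\!\int_B\frac{|\d u_s|^2}{u_s}\,\d\mm\,\d s\le CS\,\mm(2B)\le C\int_{2B}u_{4t}\,\d\mm .$$
Summing over the cover gives the first bound in \eqref{eq:fisher}. Summing over dyadic intervals then gives
\begin{equation}\label{eq:length}
\int_0^t\!\!\int_X|J_s|\,\d\mm\,\d s\le\int_0^t\sqrt{\F(u_s)}\,\d s\le C\sqrt t ,
\end{equation}
and the second bound follows from \eqref{eq:flux} and Kantorovich duality.

To prove \eqref{eq:lower} we may assume, by comparison and homogeneity, that $f$ vanishes outside $B_{2\sqrt t}(x)$. By \eqref{eq:fisher} half of the mass of $u_{t/2}$ lies in $B_{C\sqrt t}(x)$. By \eqref{eq:vol} this ball contains a point $y$ with $u_{t/2}(y)\ge c/\mm(B_{\sqrt t}(x))$, and we apply \eqref{eq:harnack}.

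Finally, let $B$ be a ball of a $\sqrt{t/2}$-cover. We apply \eqref{eq:lower} to the datum $u_\tau$ at time $t-\tau$, and \eqref{eq:harnack} between the times $2t$ and $4t$. On $B$ this gives
$$u_t\ge\frac c{\mm(B)}\int_Bu_\tau\,\d\mm,\qquad u_{2t}\le\frac C{\mm(B)}\int_Bu_{4t}\,\d\mm .$$
Thus $\int_B(u_{2t}/u_t)u_\tau\,\d\mm\le C\int_Bu_{4t}\,\d\mm$, and we sum over the cover.
\end{proof}

\section{Two fundamental lemmas}

Throughout this section $u_t=\H_tf$ and $v_t=\H_tg$, with $f,g\in\cB$. We work at unit time scale and assume $R\ge1$. Any time scale $\tau\le R^2$ is reduced to this one by replacing $\sfd$ with $\sfd/\sqrt\tau$, which leaves $C_0$ unchanged.

If $J^u,J^v$ are the vector fields given by \eqref{eq:flux}, we set
$$\xi_t=\frac{\d u_t}{u_t},\qquad V_t=\frac{J^u_t}{u_t},\qquad \zeta_t=\frac{\d v_t}{v_t},\qquad Z_t=\frac{J^v_t}{v_t},$$
so that $\xi(V)=|\xi|^2=|V|^2$ and $\zeta(Z)=|\zeta|^2=|Z|^2$. For a covector $\omega$ and a vector $Y$ let
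$$E(\omega,Y)=\tfrac12|\omega|^2+\tfrac12|Y|^2-\omega(Y)\ \ge\ \tfrac12(|\omega|-|Y|)^2 .$$
The pointwise dissipation between $u_t$ and $v_s$ is
\begin{equation}\label{eq:D}
D(u_t,v_s):=(\xi_t-\zeta_s)(V_t-Z_s)=E(\xi_t,Z_s)+E(\zeta_s,V_t)\ \ge\ (|\xi_t|-|\zeta_s|)^2 .
\end{equation}
The quantities $D(v_t,u_s)$ and $D(v_t,v_s)$ are defined in the same way. We shall also use the identity
\begin{equation}\label{eq:three}
\omega(V-Z)=\tfrac12\big(|V|^2-|Z|^2\big)+E(\omega,Z)-E(\omega,V).
\end{equation}

We compare two positive probability densities by means of
$$\cT(a,b)=\int_X\frac{(a-b)^2}{a+b}\,\d\mm\in[0,2],$$
which satisfies $\|a-b\|_{L^1}^2\le2\cT(a,b)$. The corresponding weight and total dissipation are
$$\kappa(a,b)=\frac{8a^2b^2}{(a+b)^3},\qquad \cD(a,b)=\int_X\kappa(a,b)\,D(a,b)\,\d\mm .$$
A direct computation shows that
\begin{equation}\label{eq:kappa}
\kappa(a,b)\le2\min\{a,b\},\qquad \frac{a\,\partial_a\kappa}{\kappa},\ \frac{b\,\partial_b\kappa}{\kappa}\in[-1,2].
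\end{equation}

The first lemma says that shifting one of the solutions in time increases the dissipation only at second order in the shift.

\begin{lemma}\label{lem:clocks}
The function $t\mapsto\cT(u_t,v_t)$ is nonincreasing on $(0,10R^2]$. Set
$$\delta:=\cT(u_{1/2},v_{1/2})-\cT(u_4,v_4).$$
Then for every $\eta\in[0,1/4]$
\begin{equation}\label{eq:cross}
\int_1^3\big[\cD(u_{s+\eta},v_s)+\cD(v_{s+\eta},u_s)+\cD(v_{s+\eta},v_s)\big]\,\d s\le2\delta+C\eta^2 .
\end{equation}
Moreover, for every $s\in[1,3]$ and for a.e. $s\in[1,3]$ respectively,
\begin{equation}\label{eq:time}
\cT(u_{s+\eta},u_s)+\cT(v_{s+\eta},v_s)\le C\eta^2,\qquad \int_X\frac{\dot v_s^2}{v_s}\,\d\mm\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $t=t(s)$ be an affine function with slope $k>0$. We claim that $s\mapsto\cT(u_t,v_s)$ is locally absolutely continuous, with
\begin{equation}\label{eq:derT}
\frac{\d}{\d s}\cT(u_t,v_s)=-\int_X\kappa(u_t,v_s)\,(\xi_t-\zeta_s)(kV_t-Z_s)\,\d\mm .
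\end{equation}
Write $\cT=2-4\int\Phi(u_t,v_s)\,\d\mm$ with $\Phi(a,b)=ab/(a+b)$, and let $\theta=u_t/(u_t+v_s)$. Then $\partial_a\Phi=(1-\theta)^2$, $\partial_b\Phi=\theta^2$ and $\d\theta=\theta(1-\theta)(\xi_t-\zeta_s)$.

Let $\phi$ be a Lipschitz cutoff with bounded support. On this support $u$ and $v$ are bounded above and below by positive constants, locally in time. So we can differentiate $\int\phi\,\Phi(u_t,v_s)\,\d\mm$ and use \eqref{eq:flux} with the test functions $\phi(1-\theta)^2$ and $\phi\theta^2$. This gives \eqref{eq:derT} with the weight $\phi$, up to an error bounded by
$$C\,{\rm Lip}(\phi)\int_X\big(k|J^u_t|+|J^v_s|\big)\,\d\mm .$$
The integrand in \eqref{eq:derT} is dominated by $C(1+k)(u_t|\xi_t|^2+v_s|\zeta_s|^2)$. By \eqref{eq:fisher} we can integrate in $s$ and let $\phi\uparrow1$ with ${\rm Lip}(\phi)\to0$. This proves the claim.

For $k=1$ the right-hand side of \eqref{eq:derT} is $-\cD(u_t,v_s)\le0$, which gives the monotonicity. For general $k$,
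$$(\xi-\zeta)(kV-Z)\ge k|\xi|^2-(k+1)|\xi||\zeta|+|\zeta|^2\ge-\tfrac14(k-1)^2|\xi|^2 ,$$
and therefore, by \eqref{eq:kappa},
\begin{equation}\label{eq:speed}
\frac{\d}{\d s}\cT(u_t,v_s)\le\tfrac12(k-1)^2\,\F(u_t).
\end{equation}

Now let the pair $(t,s)$ run along the polygonal path
$$(\tfrac12,\tfrac12)\ \longrightarrow\ (1+\eta,1)\ \longrightarrow\ (3+\eta,3)\ \longrightarrow\ (4,4).$$
On the first and last segments $|k-1|\le2\eta$, so by \eqref{eq:speed} and \eqref{eq:fisher} the function $\cT$ increases there by at most $C\eta^2$. On the middle segment $k=1$. Hence for all $s_0\in[1,3]$
$$\int_1^3\cD(u_{s+\eta},v_s)\,\d s\le\delta+C\eta^2,\qquad
\cT(u_{s_0+\eta},v_{s_0})\le\cT(u_{1/2},v_{1/2})+C\eta^2 .$$
We apply this to the pairs $(u,v)$, $(v,u)$, $(u,u)$ and $(v,v)$. This proves \eqref{eq:cross} and the first bound in \eqref{eq:time}. The second follows by dividing the first by $\eta^2$ and using Fatou's lemma.
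\end{proof}

The second lemma is the main step: a small dissipation freezes the ratio of the two solutions.

\begin{lemma}\label{lem:frozen}
Assume that $M^{-1}g\le f\le Mg$ for some $M\ge2$. Let $w_t=u_t/v_t$, and let $\delta$ be as in Lemma \ref{lem:clocks}. Then
$$\int_X|w_2-w_1|\,v_1\,\d\mm\le CM^C\,\delta^{1/4}.$$
\end{lemma}

\begin{proof}
We write $A\lesssim A'$ for $A\le CM^CA'$. By comparison $M^{-1}\le w_t\le M$, so we may assume $\delta\le1/16$. It suffices to prove that the left-hand side is $\lesssim\sqrt h$ whenever $h=1/n$, with $n\ge4$ an integer and $\delta\le h^2$. Indeed we can then take $n=\lfloor\delta^{-1/2}\rfloor$, or let $n\to\infty$ if $\delta=0$.

Set $z_t=\log w_t$. We have
$$w_t-w_s=\frac{(u_t-u_s)-w_s(v_t-v_s)}{v_t},$$
and the same formula with $s$ and $t$ exchanged. Together with \eqref{eq:time} this gives
\begin{equation}\label{eq:crude}
\int_X\big(|w_t-w_s|^2+|z_t-z_s|^2\big)(v_s+v_t)\,\d\mm\lesssim h^2,\qquad 1\le s\le3,\quad s\le t\le s+h .
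\end{equation}
So an increment of $w$ over a time $h$ has size at most $h$. We shall improve this to $h^{3/2}$, on average.

\medskip
\noindent\emph{Step 1: a differential inequality.} Let $\beta(r)=\sqrt{h^2+r^2}-h$, so that
$$0\le\beta(r)\le|r|,\qquad|\beta'|\le1,\qquad0\le\beta''\le1/h .$$
For $s\in[1,2]$ and $t\in[s,s+h]$ define
$$\chi=\kappa(v_t,v_s),\qquad G(s,t)=\int_X\chi\,\beta(z_t-z_s)\,\d\mm .$$
By \eqref{eq:kappa} there are functions $q_1,q_2$ with values in $[-1,2]$ such that
$$\partial_t\chi=q_1\chi\,\dot v_t/v_t,\qquad \d\chi=\chi\,(q_1\zeta_t+q_2\zeta_s).$$
If $\psi$ is a bounded Sobolev function with bounded support, testing \eqref{eq:flux} with $\psi/u_t$ and with $\psi/v_t$ gives
$$\int_X\psi\,\dot z_t\,\d\mm=\int_X\psi\,\big(|V_t|^2-|Z_t|^2\big)\,\d\mm-\int_X\d\psi(V_t-Z_t)\,\d\mm .$$
We take $\psi=\phi\,\chi\,\beta'(z_t-z_s)$, with $\phi$ a cutoff as in the previous proof, and let $\phi\uparrow1$. For a.e. $s$ we find that $G(s,\cdot)$ is absolutely continuous, with $\partial_tG=I_1+I_2+I_3+I_4$, where
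\begin{align*}
I_1&=\int_X\chi\,\beta\,q_1\frac{\dot v_t}{v_t}\,\d\mm, &
I_2&=\int_X\chi\,\beta'\,\big(|V_t|^2-|Z_t|^2\big)\,\d\mm,\\
I_3&=-\int_X\chi\,\beta'\,(q_1\zeta_t+q_2\zeta_s)(V_t-Z_t)\,\d\mm, &
I_4&=\int_X\chi\,\beta''\,(\d z_s-\d z_t)(V_t-Z_t)\,\d\mm .
\end{align*}
Here $\beta,\beta',\beta''$ are evaluated at $z_t-z_s$. The cutoff can be removed because $\chi\le2M\min\{u_s,u_t,v_s,v_t\}$. Indeed, by \eqref{eq:fisher} and \eqref{eq:time}, this makes the four integrands and $\chi|V_t-Z_t|$ integrable on $[s,s+h]\times X$ whenever $\F(u_s)+\F(v_s)<\infty$.

Let
$$\Sigma(s,t)=\int_X\chi\,\big[D(u_t,v_t)+D(u_t,v_s)+D(v_t,u_s)+D(v_t,v_s)\big]\,\d\mm .$$
By \eqref{eq:kappa}, $\chi\lesssim\kappa(a,b)$ for each of the four pairs $(a,b)$ that occur here. So \eqref{eq:cross}, used with the shifts $0$ and $\eta$, yields
\begin{equation}\label{eq:Sigma}
\int_1^2\Sigma(s,s+\eta)\,\d s\lesssim\delta+\eta^2\lesssim h^2,\qquad0\le\eta\le h .
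\end{equation}

We now estimate the four terms. The Cauchy-Schwarz inequality, \eqref{eq:time} and \eqref{eq:crude} give $|I_1|\lesssim h$. By \eqref{eq:D},
$$\big||V_t|^2-|Z_t|^2\big|\le(|\xi_t|+|\zeta_t|)\sqrt{D(u_t,v_t)} .$$
In $I_3$ we use \eqref{eq:three} with $\omega=\zeta_t$ and with $\omega=\zeta_s$. By \eqref{eq:D}, each term $E$ that appears is bounded by one of the dissipations in $\Sigma$. Thus
$$|I_2|+|I_3|\lesssim\sqrt{\F(u_t)+\F(v_t)}\,\sqrt{\Sigma(s,t)}+\Sigma(s,t).$$
In $I_4$ we have $\d z_t(V_t-Z_t)=D(u_t,v_t)\ge0$. Moreover \eqref{eq:three}, with $\omega=\xi_s$ and with $\omega=\zeta_s$, gives
\begin{align*}
\d z_s(V_t-Z_t)&=E(\xi_s,Z_t)-E(\xi_s,V_t)-E(\zeta_s,Z_t)+E(\zeta_s,V_t)\\
&\le D(v_t,u_s)+D(u_t,v_s).
\end{align*}
Hence $I_4\le\Sigma(s,t)/h$. Altogether,
\begin{equation}\label{eq:dG}
\partial_tG(s,t)\lesssim h+\sqrt{\F(u_t)+\F(v_t)}\,\sqrt{\Sigma(s,t)}+\frac{\Sigma(s,t)}h .
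\end{equation}

\noindent\emph{Step 2: the improved increment.} We put $t=s+\eta$ in \eqref{eq:dG} and integrate over $s\in[1,2]$ and $\eta\in[0,h]$. Since $G(s,s)=0$, \eqref{eq:Sigma} and \eqref{eq:fisher} give
$$\int_1^2G(s,s+h)\,\d s\lesssim h^2 .$$
From $r^2=\beta(r)^2+2h\beta(r)$ we get $|r|\le\beta(r)+\sqrt{2h\beta(r)}$. As $\int\chi\,\d\mm\le2$, it follows that
$$\int_1^2\!\!\int_X\kappa(v_{s+h},v_s)\,|w_{s+h}-w_s|\,\d\mm\,\d s\lesssim h^{3/2}.$$
Where $v_{s+h}/v_s\in[\frac12,2]$ the weight is at least $c\,v_s$. Elsewhere $v_s\le6(v_{s+h}-v_s)^2/(v_{s+h}+v_s)$, so by \eqref{eq:time} that set has $v_s\mm$-measure at most $Ch^2$. Finally, $v_1\le Cv_s$ for $s\in[1,2]$ by \eqref{eq:harnack}. We conclude that
\begin{equation}\label{eq:improved}
\int_1^2\!\!\int_X|w_{s+h}-w_s|\,v_1\,\d\mm\,\d s\lesssim h^{3/2}.
\end{equation}

\noindent\emph{Step 3: summation.} For $s\in[1,1+h]$ the difference $w_{s+1}-w_s$ is the sum of the $n$ increments that start at the times $s+jh$, $0\le j<n$. So \eqref{eq:improved} implies
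$$\frac1h\int_1^{1+h}\!\!\int_X|w_{s+1}-w_s|\,v_1\,\d\mm\,\d s\lesssim\sqrt h .$$
By \eqref{eq:crude} and $v_1\le Cv_2$, replacing $w_s$ with $w_1$ and $w_{s+1}$ with $w_2$ causes an error $\lesssim h$. The lemma follows.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of the continuity estimate, Theorem \ref{thm:main}}

Set $W=W_1(f,g)$ and $L=\log(\sqrt t/W)$. We may assume that $W>0$. Since the left-hand side of \eqref{eq:main} is at most $2$, we may also assume that $L$ is larger than a constant of our choice. We use two parameters, $M\ge2$ and $\Lambda=2^j\ge2$, which will be small powers of $L$.

Let $u$ and $v$ be the flows of
$$f'=(1-M^{-1})f+M^{-1}g,\qquad g'=(1-M^{-1})g+M^{-1}f ,$$
and let $w=u/v$. Then $M^{-1}g'\le f'\le Mg'$ and $W_1(f',g')\le W$. By the $L^1$ contraction,
\begin{equation}\label{eq:reduce}
\|\H_tf-\H_tg\|_{L^1}\le4M^{-1}+\|u_\tau-v_\tau\|_{L^1}\qquad\forall\tau\le t .
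\end{equation}

\noindent\emph{Choice of the scale.} The interval $[W^2,t]$ contains at least $L/\log(8\Lambda)$ non overlapping intervals of the form $[\tau/2,4\Lambda\tau]$. The function $\cT(u_s,v_s)$ is nonincreasing with values in $[0,2]$. Therefore on one of these intervals it drops by at most
$$\delta_0:=2\log(8\Lambda)/L .$$
We fix the corresponding $\tau$ and set $\sigma=\Lambda\tau$. We apply Lemma \ref{lem:frozen} at the time scales $2^i\tau$, $0\le i<j$. Since $v_\tau\le C\Lambda^Cv_{2^i\tau}$ by \eqref{eq:harnack}, summing over $i$ gives
\begin{equation}\label{eq:A}
\int_X|w_\sigma-w_\tau|\,v_\tau\,\d\mm\le C(M\Lambda)^C\delta_0^{1/4}.
\end{equation}

\noindent\emph{Spatial regularity at the later time.} Let $\rho=\Lambda^{1/4}\sqrt\tau=\Lambda^{-1/4}\sqrt\sigma$ and
$$\varphi(x)=\inf_{y\in X}\big\{w_\sigma(y)+M\,\sfd(x,y)/\rho\big\}.$$
This function is $(M/\rho)$-Lipschitz and $0\le\varphi\le w_\sigma\le M$, so only points $y\in B_\rho(x)$ matter in the infimum. For such $y$, by \eqref{eq:holder},
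$$|w_\sigma(x)-w_\sigma(y)|\le\frac{|u_\sigma(x)-u_\sigma(y)|+M|v_\sigma(x)-v_\sigma(y)|}{v_\sigma(x)}\le CM\Lambda^{-\alpha/4}\,\frac{v_{2\sigma}(x)}{v_\sigma(x)} .$$
We integrate with the help of \eqref{eq:ratio}, whose constant does not depend on $\Lambda$, and obtain
\begin{equation}\label{eq:B}
\int_X|w_\sigma-\varphi|\,v_\tau\,\d\mm\le CM\Lambda^{-\alpha/4}.
\end{equation}

\noindent\emph{Conclusion.} By \eqref{eq:fisher} and $W\le\sqrt\tau$ we have $W_1(u_\tau,v_\tau)\le C\sqrt\tau$. Hence
$$\int_X\varphi\,(u_\tau-v_\tau)\,\d\mm\le CM\Lambda^{-1/4}.$$
Since $u_\tau$ and $v_\tau$ have unit mass and $|u_\tau-v_\tau|\le Mv_\tau$, we deduce from \eqref{eq:A} and \eqref{eq:B} that
\begin{align*}
\|u_\tau-v_\tau\|_{L^1}^2&\le\int_X(w_\tau-1)^2v_\tau\,\d\mm=\int_Xw_\tau\,(u_\tau-v_\tau)\,\d\mm\\
&\le\int_X\varphi\,(u_\tau-v_\tau)\,\d\mm+M\int_X|w_\tau-\varphi|\,v_\tau\,\d\mm\\
&\le CM^2\Lambda^{-\alpha/4}+C(M\Lambda)^{C_1}\Big(\frac{\log(8\Lambda)}L\Big)^{1/4},
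\end{align*}
where $C_1\ge1$ depends only on $C_0$. We take $b=1/(32C_1)$, $\Lambda\in[L^b,2L^b]$ and $M=L^{\alpha b/16}$. The last line is then at most $CL^{-\alpha b/8}+CL^{-1/8}$. Together with \eqref{eq:reduce}, this proves \eqref{eq:main} with $\gamma=\alpha b/16$. \hfill$\Box$

\subsection{Proof of Theorems \ref{thm:meas} and \ref{thm:ent}}

\begin{proof}[Proof of Theorem \ref{thm:meas}]
Let $\mu,\nu\in\cB$, let $\pi$ be a coupling of them, and let $\rho>0$. Define $\nu'$ as the sum of the second marginal of $\pi|_{\{\sfd\le\rho\}}$ and the first marginal of $\pi|_{\{\sfd>\rho\}}$. Then $\nu'\in\cB$, $W_1(\mu,\nu')\le\rho$ and $\|\nu-\nu'\|_{L^1}\le2\pi\{\sfd>\rho\}$. Theorem \ref{thm:main} and the $L^1$ contraction give, for all $t>0$,
\begin{equation}\label{eq:coupling}
\|\H_t\mu-\H_t\nu\|_{L^1}\le2\pi\{\sfd>\rho\}+C\Big[\log\Big(2+\frac{\min\{\sqrt t,R\}}\rho\Big)\Big]^{-\gamma}.
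\end{equation}
By Strassen's theorem, $\H_t$ is therefore uniformly continuous on $\cB$ for the Prokhorov distance. As $\cB$ is dense in $\pro(X)$, there is a unique continuous extension. It agrees with the $L^1$ flow on densities, and $\H_{t+s}\mu=\H_t\H_s\mu$ by continuity.

Inequality \eqref{eq:coupling} extends to all $\mu,\nu\in\pro(X)$. To see this, restrict $\pi$ to a large bounded set, normalize it, and spread each of the two points uniformly over the ball of radius $\varepsilon$ around it. The new marginals lie in $\cB$, so we can apply \eqref{eq:coupling} with $\rho+2\varepsilon$ and pass to the limit. Taking $\pi$ optimal and $\rho^2=\sqrt t\,W_1(\mu,\nu)$, we recover \eqref{eq:main} for measures.

By \eqref{eq:fisher} and the lower semicontinuity of $W_1$,
\begin{equation}\label{eq:trace}
W_1(\H_t\mu,\mu)\le C\sqrt t,\qquad\mu\in\pro(X),\quad t\le10R^2 .
\end{equation}
So $(\H_t\mu)_{t>0}$ is a solution of unit mass that converges weakly to $\mu$.

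Conversely, let $(u_t)_{t>0}$ be any solution of unit mass. By \eqref{eq:trace}, $W_1(u_t,u_s)\le C\sqrt{t-s}$ for small $s<t$. Hence $u_s$ converges weakly to some $\mu\in\pro(X)$ as $s\downarrow0$. Therefore, in $L^1$,
$$u_t=\lim_{s\downarrow0}\H_su_t=\lim_{s\downarrow0}\H_tu_s=\H_t\mu .$$
This proves the two remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
i) By Subsection \ref{ss:ricci}, a gradient flow of the entropy starting from $\mu$ is a solution of unit mass. By Theorem \ref{thm:meas} it equals $\H_t\mu$.

For existence it is enough to check that $\H_s\mu$ belongs to $\pro_2(X)$ and has finite entropy when $s$ is small. For $f\in\cB$ with bounded support, the $W_2$-speed of $\H_tf$ is at most $\sqrt{\F(\H_tf)}$ by Kuwada's lemma \cite[Lemma 6.1]{AGS1}. So \eqref{eq:length} and lower semicontinuity give $W_2(\H_s\mu,\mu)\le C\sqrt s$. By \eqref{eq:sup} and \eqref{eq:vol}, $\log\H_s\mu$ is bounded above by an affine function of the distance from a point. Hence the entropy is finite.

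ii) All the spaces satisfy \eqref{eq:PI} with the same constants. Given $\varepsilon>0$, choose $\nu\in\pro(X)$ of finite entropy with $W_1(\mu,\nu)<\varepsilon$. Choose $\nu_j\in\pro(X_j)$ converging to $\nu$ in $W_2$ and in entropy. By Subsection \ref{ss:ricci}, $(\H_t\nu_j)\mm_j\to(\H_t\nu)\mm$ weakly.

For large $j$ we have $W_1(\mu_j,\nu_j)<\varepsilon$. By Theorem \ref{thm:meas} and the $L^1$ contraction, both $\|\H_t\mu_j-\H_t\nu_j\|_{L^1(\mm_j)}$ and $\|\H_t\mu-\H_t\nu\|_{L^1(\mm)}$ are then bounded by a quantity that does not depend on $j$ and tends to $0$ with $\varepsilon$. The claim follows.
\end{proof}

\subsection{Proof of Corollary \ref{cor:kernel}}

The flows with data in $\cB$ are locally equicontinuous. So the limits that define $\H_t\mu$ are locally uniform on $(0,\infty)\times X$, and the family of all $\H_t\mu$ is locally equicontinuous as well. Together with the continuity of $x\mapsto\H_t\delta_x$ in $L^1$, this shows that $p$ is jointly continuous. The estimates \eqref{eq:harnack} and \eqref{eq:sup} pass to the limit, which gives ii) and the positivity of $p$. Assertion iii) follows from \eqref{eq:coupling} with $\pi=\mu\otimes\delta_x$, letting first $t\to\infty$ and then $\rho\to\infty$.

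By \eqref{eq:lower} we have $p(t/2,x,x)\ge c/\mm(B_{\sqrt t}(x))$, and ii) then gives the lower bound in \eqref{eq:gauss}.

For the upper bound we use the weighted estimate of Gaffney and Davies. If $\varphi$ is bounded and $1$-Lipschitz, testing \eqref{eq:flux} with $e^{2\lambda\varphi}\H_sg$ and applying Gronwall's lemma gives
\begin{equation}\label{eq:davies}
\|e^{\lambda\varphi}\H_sg\|_{L^2}\le e^{\lambda^2s}\|e^{\lambda\varphi}g\|_{L^2},\qquad\lambda>0 .
\end{equation}
By monotone convergence this holds for every nonnegative $1$-Lipschitz $\varphi$.

Let $u_t=\H_t\delta_x$, and fix $t\le2R^2$ and $r>0$ with $r/\sqrt t$ larger than a suitable constant. Set
$$t_j=4^{-j}t,\qquad r_j=(3/4)^jr,\qquad a_j=\frac{r_j}{\sqrt{t_j}}=\Big(\frac32\Big)^j\frac r{\sqrt t},\qquad e_j=\int_{X\setminus B_{r_j}(x)}u_{t_j}\,\d\mm .$$
By \eqref{eq:trace}, $e_j\le C/a_j\to0$. Let $g$ be the restriction of $u_{t_{j+1}}$ to $B_{r_{j+1}}(x)$, extended by zero, and let $m_j=\mm(B_{\sqrt{t_j}}(x))$. By \eqref{eq:sup} and \eqref{eq:vol},
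$$\|g\|_{L^2}^2\le\|g\|_{L^\infty}\le e^{Ca_j}/m_j .$$
We take $\varphi=(\sfd(x,\cdot)-r_{j+1})^+$ and $\lambda=a_j/(16\sqrt{t_j})$. Outside $B_{r_j}(x)$ we have $\varphi\ge\sfd(x,\cdot)/4$. Summing over annuli of width $\sqrt{t_j}$ and using \eqref{eq:vol}, we get
$$\int_{X\setminus B_{r_j}(x)}e^{-2\lambda\varphi}\,\d\mm\le e^{-a_j^2/32+Ca_j}\,m_j .$$
The $L^1$ contraction, the Cauchy-Schwarz inequality and \eqref{eq:davies} now give
$$e_j-e_{j+1}\le\int_{X\setminus B_{r_j}(x)}\H_{t_j-t_{j+1}}g\,\d\mm\le\exp\Big(\frac{a_j^2}{256}-\frac{a_j^2}{64}+Ca_j\Big)\le e^{-a_j^2/256}.$$
Summing over $j$ we obtain
$$\int_{X\setminus B_r(x)}u_t\,\d\mm\le Ce^{-r^2/(256\,t)} .$$
After enlarging $C$, this holds for all $r>0$. Finally, by \eqref{eq:harnack}, for $t\le R^2$
$$p(t,x,y)\le\frac C{\mm(B_{\sqrt t}(y))}\int_{B_{\sqrt t}(y)}u_{2t}\,\d\mm\le\frac C{\mm(B_{\sqrt t}(y))}\,e^{-\sfd^2(x,y)/(Ct)} .$$
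By \eqref{eq:vol} we can replace $B_{\sqrt t}(y)$ with $B_{\sqrt t}(x)$ in the last expression, at the price of a larger $C$. This proves i). \hfill$\Box$

\end{document}
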